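\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Conical singularities with non Lipschitz curvature]
{Conical singularities with non Lipschitz curvature:\\ sharp Harnack type inequalities and quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by questions of Brezis--Merle and Brezis--Li--Shafrir, we study the equation $-\Delta u=|x|^{2\al}Ve^u$, $\al>0$, for positive potentials $V$ which are not Lipschitz continuous. For $\al=0$, H\"older continuity suffices for the ``sup+inf'' inequality [C.C. Chen, C.S. Lin, {\em Comm. Anal. Geom.} (1998)], while for $\al>0$ the Lipschitz case has just been settled [D. Bartolucci, P. Cosentino (2026)]. We prove that for $V\in C^{0,s}$ and $\al_s=\al(1-s)<1$ the optimal inequality is $\frac{1-\al_s}{1+\al_s}\sup u+\inf u\le C$, and that blow up without concentration occurs when $\al_s\ge1$. We also find the optimal inequality for bounded potentials and, for each $s$, the exact set of blow up masses. The proofs extend to rough potentials the analysis of ``fast'' and ``slow'' blow up through the Pohozaev identity in [D. Bartolucci, P. Cosentino, L. Wu (2026)].
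\end{abstract}
\maketitle

\section{Introduction}

Motivated by the prescription of Gaussian curvature near a conical point, and by self-dual vortices (\cite{T3}), we consider
\begin{equation}\label{eq}
-\Delta u=|x|^{2\al}Ve^{u}\quad\text{in }\Omega,
\end{equation}
\begin{equation}\label{ab}
0<a\le V\le b,
\end{equation}
where $\Omega\subset\R^2$ is a bounded domain containing the origin and $\al>-1$. Solutions are continuous and satisfy \eqref{eq} in the sense of distributions. Our main concern is the case where $\al>0$ and, for some $s\in(0,1]$,
\begin{equation}\label{hol}
|V(x)-V(y)|\le L|x-y|^s,\qquad x,y\in\Omega.
\end{equation}

A {\em blow up sequence} is a sequence $u_n$ of solutions in $B_1$, with potentials $V_n$ satisfying \eqref{ab}, such that
\begin{equation}\label{blow}
\int_{B_1}|x|^{2\al}V_ne^{u_n}\le C,\qquad \sup_{B_1}u_n\to+\infty,\qquad \sup_{B_1\setminus B_r}u_n\le C_r\quad\forall\, r\in(0,1),
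\end{equation}
and such that $|x|^{2\al}V_ne^{u_n}$ converges weakly to a measure $\nu$. Its {\em mass} is $\beta=\nu(\{0\})$. It {\em concentrates} if $u_n\to-\infty$ locally uniformly in $B_1\setminus\{0\}$. We write $\N=\{1,2,\dots\}$.

For $\al=0$, Brezis and Merle (\cite{BM}) raised two questions, neither of which involves derivatives of $V$. The first is whether \eqref{ab} implies
\begin{equation}\label{supinf}
c_*\sup_Ku+\inf_\Omega u\le C
\end{equation}
on compact sets $K\subset\Omega$, for some $c_*>0$. Shafrir (\cite{S}) proved that it does. Brezis, Li and Shafrir (\cite{BLS}) obtained $c_*=1$ for Lipschitz potentials and asked whether \eqref{hol} is enough. Chen and Lin (\cite{CL}) showed that it is, and that $c_*=\sqrt{a/b}$ is the best constant under \eqref{ab} alone. The second question is whether $\beta\in8\pi\N$ when the $V_n$ are continuous and converge uniformly. This was proved by Li and Shafrir (\cite{LS}).

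For $\al>0$ the sharp results all require a bound on $\nabla V$. Under such assumptions blow up implies concentration (\cite{BT}) and $\beta\in8\pi\N\cup8\pi(\al+\N)$ (\cite{T2}). Inequality \eqref{supinf} with $c_*=1$ was proved under a bound on the boundary oscillation in \cite{BCLT}, and for $K=\{0\}$ in \cite{T1}. The general Lipschitz case, posed in \cite[\S5.5.3]{T3}, has very recently been settled by Bartolucci and Cosentino (\cite{BC}). Without gradient bounds there are partial results for $\al<1$, see \cite{B1} and also \cite{BCW0}. To our knowledge, the questions of \cite{BM} and \cite{BLS}, with their original assumptions on $V$, were open for $\al>0$. We answer them here. In contrast with the regular case, the answers depend on the H\"older exponent. Set
$$
\al_s=\al(1-s).
$$

\begin{theorem}\label{thm:H}
Let $\al>0$ and $s\in(0,1]$.
\begin{itemize}
\item[(i)] If $\al_s<1$ and $K\subset\Omega$ is compact, there exists $C=C(\al,s,a,b,L,K,\Omega)$ such that every solution of \eqref{eq}, \eqref{ab}, \eqref{hol} satisfies
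\begin{equation}\label{main}
\frac{1-\al_s}{1+\al_s}\,\sup_Ku+\inf_\Omega u\le C.
\end{equation}
\item[(ii)] Let $s<1$, $a<b$ and $L>0$. There exists a blow up sequence satisfying \eqref{hol} such that
$$
\frac{(1-\al_s)^+}{1+\al_s}\,\sup_{B_{1/2}}u_n+\inf_{B_1}u_n=O(1).
$$
Thus the coefficient in \eqref{main} is optimal, and \eqref{supinf} fails for every $c_*>0$ if $\al_s\ge1$.
\end{itemize}
\end{theorem}

No bound on the mass or on the boundary oscillation is assumed in (i). The endpoint $s=1$ is the theorem of \cite{BC}, which we recover and do not use.

\begin{corollary}\label{cor}
Let $\al>0$, $a<b$ and $L>0$.
\begin{itemize}
\item[(i)] All blow up sequences satisfying \eqref{hol} concentrate if and only if $\al_s<1$.
\item[(ii)] Let $\omega$ be nondecreasing, with $\omega(r)/r\to+\infty$ as $r\to0^+$. Then $\sup_{B_{1/2}}u+\inf_{B_1}u$ is not bounded above among the solutions of \eqref{eq}, \eqref{ab} in $B_1$ with $|V(x)-V(y)|\le\omega(|x-y|)$.
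\end{itemize}
\end{corollary}

For discontinuous potentials we use the condition of \cite{CL}: for some $\sigma\ge1$ and $B\ge0$,
\begin{equation}\label{CL}
\frac{V(x)}{V(y)}\le\sigma+\frac{B}{|\log|x-y||},\qquad 0<|x-y|\le\tfrac12.
\end{equation}

\begin{theorem}\label{thm:B}
Let $-1<\al<\sigma^{-1/2}$ and let $K\subset\Omega$ be compact. There exists $C=C(\al,a,b,\sigma,B,K,\Omega)$ such that every solution of \eqref{eq}, \eqref{ab}, \eqref{CL} satisfies
\begin{equation}\label{mainB}
\frac{\sigma^{-1/2}-\al^+}{1+\al^+}\,\sup_Ku+\inf_\Omega u\le C.
\end{equation}
Under \eqref{ab} alone one can take $\sigma=b/a$. In that class, for $\al>0$ and $a<b$, the coefficient is optimal if $\al<\sqrt{a/b}$, while \eqref{supinf} fails for every $c_*>0$ if $\al\ge\sqrt{a/b}$.
\end{theorem}

For $\al\in(-1,0)$, inequality \eqref{mainB} is the endpoint case left open by Cosentino in \cite[\S4]{Cos}.

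We now turn to quantization. For $s\in[0,1]$ let
$$
\mathcal M_{\al,s}=8\pi\N\;\cup\;8\pi(\al+\N)\;\cup\;\Big\{\beta\in8\pi(\al+\Z):\ \beta>4\pi\Big(\al+\frac1{1-s}\Big)\Big\},
$$
where the last set is empty if $s=1$.

\begin{theorem}\label{thm:Q}
Let $\al>0$ and $s\in[0,1]$. Consider the blow up sequences which satisfy \eqref{hol} for some $L$ or, if $s=0$, those whose potentials converge in $C^0(\overline B_1)$. The set of their masses is exactly $\mathcal M_{\al,s}$.
\end{theorem}

Thus the list of masses in \cite{T2} remains valid as long as $\al_s\le1$. For $\al\notin\N$, the new value $8\pi(1+\al-k)$, $k\in\N$, occurs exactly when $(1-s)(\al+2-2k)>1$. For instance, if $\al=\frac52$, the mass $20\pi$ occurs if and only if $s<\frac35$. As in \cite{BM}, the potentials in our examples depend on $n$. We do not address the same questions for one fixed $V$.

Our approach comes from the work of Bartolucci, Cosentino and Wu (\cite{BCW}) on the weight $(\epsilon_n^2+|x|^2)^{\al}$ with $C^1$ potentials, where the coefficient $\frac{1-\al}{1+\al}$ appears. They separate ``fast'' from ``slow'' blow up and evaluate on the fast bubble the extra term which $\epsilon_n$ creates in the Pohozaev identity. Following \cite{CL}, they also turn lower bounds on the mass into Harnack inequalities by the Green formula.

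Here the weight is homogeneous, and the extra term is created by the roughness of $V$. For a bubble of width $\dt$ at distance $\rho$ from the origin, it is at most of order $\rho\,\dt^{s-1}$. Hence the Pohozaev identity forces the full mass $8\pi(1+\al)$ when $\rho\ll\dt^{1-s}$. Beyond that distance a single bubble of mass $8\pi$ can stand alone. This is why $\al$ is replaced by $\al_s$. It is also why blow up without concentration, known for collapsing singularities (\cite{LLTY}), occurs at one fixed conical point.

Section \ref{s2} contains known results and a quantitative minimal mass lemma. The extra term in the Pohozaev identity is estimated in section \ref{s3}. The Harnack inequalities are proved in section \ref{s4} and the restrictions on the mass in section \ref{s5}. The examples in section \ref{s6} complete the proofs, and three technical lemmas are postponed to the Appendix.

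\section{Blow up analysis: preliminary results and a minimal mass lemma}\label{s2}

Subsequences are not relabeled, and $c,C$ denote positive constants which may vary. We set
$$
\gamma=2(1+\al),\qquad f=|x|^{2\al}Ve^u,\qquad \mu(y,r)=\frac1{2\pi}\int_{B_r(y)}f,\qquad m(r)=\mu(0,r).
$$
Solutions belong to $W^{2,p}_{\rm loc}(\Omega\setminus\{0\})$ for all $p<\infty$, and to $C^2(\Omega)$ if $\al>0$ and \eqref{hol} holds. For $B_R(y)\Subset\Omega$ the Green formula reads
\begin{equation}\label{green}
u(y)-\frac1{2\pi R}\int_{\partial B_R(y)}u=\int_0^R\mu(y,r)\,\frac{dr}r.
\end{equation}

\begin{theorem}[\cite{BM}, \cite{LS}]\label{BMLS}
Let $-\Delta v_n=h_ne^{v_n}$ in a bounded planar domain $D$, where $h_n\ge0$ converges in $C^0(\overline D)$ and $\int_De^{v_n}\le C$. Along a subsequence, one of the following holds:
\begin{itemize}
\item[(a)] $v_n$ is locally bounded;
\item[(b)] $v_n\to-\infty$ locally uniformly;
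\item[(c)] $v_n\to-\infty$ locally uniformly outside a finite nonempty set $\{z_i\}$, and $h_ne^{v_n}\rightharpoonup8\pi\sum_in_i\dt_{z_i}$ with $n_i\in\N$.
\end{itemize}
\end{theorem}

We also need Huber's inequality (\cite{H}). If $E$ is a $C^1$ Jordan domain with $0\notin\partial E$, and $h$ is harmonic near $\overline E$, then
\begin{equation}\label{huber}
\Big(\int_{\partial E}|x|^\al e^{h/2}\Big)^2\ge4\pi\ell\int_E|x|^{2\al}e^h,
\end{equation}
where $\ell=1+\al$ if $\al<0$ and $0\in E$, and $\ell=1$ otherwise.

To a point $x_0\in\Omega$ we attach two lengths,
\begin{equation}\label{scales}
\rho=\max\{|x_0|,e^{-u(x_0)/\gamma}\},\qquad \dt=\rho^{-\al}e^{-u(x_0)/2}\le\rho.
\end{equation}
In the language of \cite{BCW}, fast blow up corresponds to $\dt\ll\rho$ and slow blow up to $\dt\simeq\rho$. Note that either $\rho=|x_0|$ or $\rho=\dt$. Let $\ell(r)=1+\al$ if $\al<0$ and $r\ge\rho$, and $\ell(r)=1$ otherwise. The next lemma is a quantitative form of the level set arguments in \cite{Su}, \cite{S} and \cite{CL}.

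\begin{lemma}[Minimal mass]\label{minmass}
Let $u$ satisfy \eqref{eq}, \eqref{ab}. Let $r\ge\dt$, $D=B_r(x_0)\Subset\Omega$, $a_0=\inf_DV$ and $b_0=\sup_DV$. Then
$$
\mu(x_0,r)\ge2\ell(r)\Big(1+\sqrt{a_0/b_0}\Big)-C(\dt/r)^c,
$$
where $c$ and $C$ depend only on $\al,a,b$.
\end{lemma}

\begin{proof}
Put $\ell=\ell(r)$ and $\tau=1+\sqrt{a_0/b_0}$. If $r<\rho$, then $\rho=|x_0|$ and $0\notin D$. So in all cases \eqref{huber} holds with this $\ell$ for $E\Subset D$. Write $u=h+v$, with $h$ harmonic in $D$ and $v=0$ on $\partial D$. For $0\le t\le t_*=\max v$ set
$$
A(t)=\frac1{4\pi\ell}\int_{\{v>t\}}|x|^{2\al}e^h,\qquad Z(t)=\frac1{4\pi\ell}\int_{\{v>t\}}f.
$$
We may assume $Z(0)<\tau$. Since $\Delta v\ne0$ a.e., the critical set of $v$ is null, so $A$ and $Z$ are absolutely continuous by the coarea formula.

By the Sard theorem in $W^{2,p}$, $p>2$ (\cite{dP}), and the minimum principle, for a.e. $t$ the set $\{v>t\}$ is a finite union of $C^1$ Jordan domains whose boundaries avoid $0$. For such $t$ we have $4\pi\ell Z=\int_{\{v=t\}}|\nabla v|$. The Cauchy--Schwarz inequality and \eqref{huber} then give $-ZA'\ge A$. With $Y=e^tA$ and $Q=-e^tA'\ge0$ we obtain
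$$
Y\le ZQ,\qquad Y'=Y-Q\le(Z-1)Q,\qquad a_0Q\le-Z'\le b_0Q.
$$
Let
$$
\Phi(z)=\int_0^z\Big(\frac{(1-\zeta)^+}{b_0}-\frac{(\zeta-1)^+}{a_0}\Big)d\zeta.
$$
Then $(\Phi(Z))'\ge(Z-1)Q\ge Y'$. Both $Y$ and $Z$ vanish at $t_*$, so $Y\ge\Phi(Z)$. Moreover $\Phi(0)=\Phi(\tau)=0$ and $\Phi''\le-1/b_0$, whence $\Phi(z)\ge z(\tau-z)/(2b_0)$ on $[0,\tau]$. Therefore
$$
-Z'\ge a_0\frac YZ\ge\frac a{2b}(\tau-Z),\qquad\text{and so}\qquad \tau-Z(0)\le2e^{-at_*/(2b)}.
$$

It remains to bound $t_*\ge u(x_0)-h(x_0)$ from below. We have $\int_D|x|^{2\al}e^h\le a^{-1}\int_Df\le8\pi/a$, and the mean of $\log|x|$ over $D$ is $\log(r+|x_0|)+O(1)$. By Jensen's inequality,
$$
e^{t_*}\ge c\,r^2(r+|x_0|)^{2\al}e^{u(x_0)}=c\Big(\frac r\dt\Big)^2\Big(\frac{r+|x_0|}\rho\Big)^{2\al}.
$$
Since $1\le(r+|x_0|)/\rho\le2r/\dt$, this is at least $c(r/\dt)^{\min\{2,\gamma\}}$. The lemma follows because $\mu(x_0,r)=2\ell Z(0)$.
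\end{proof}

In particular, if $\al>0$ and \eqref{hol} holds, then
\begin{equation}\label{mm}
\mu(x_0,r)\ge4-Cr^s-C(\dt/r)^c\qquad\text{for }r\ge\dt,\ B_r(x_0)\Subset\Omega.
\end{equation}

\section{A refinement of the Pohozaev identity}\label{s3}

Let $\al>0$ and define
$$
P(r)=\frac1{2\pi}\int_{B_r}f\,(\gamma+x\cdot\nabla u).
$$
For constant $V$ the Pohozaev identity says that $P(r)=rm'(r)$. For a H\"older potential there is an extra term, which we estimate by smoothing $V$ at a scale $\eps$ still to be chosen.

\begin{lemma}\label{poho}
Let $u$ satisfy \eqref{eq}, \eqref{ab}, \eqref{hol}. If $0\le r_1<r_2$, $B_{r_2}\Subset\Omega$ and $\eps>0$, then
$$
|P(r_2)-P(r_1)|\le C\sum_{i=1,2}r_im'(r_i)+C\eps^s\int_{B_{r_2}\setminus B_{r_1}}\Big(1+|x||\nabla u|+\frac{|x|}\eps\Big)f,
$$
with $C=C(\al,a,b,L)$.
\end{lemma}

\begin{proof}
Extend $V$ to $\R^2$ preserving \eqref{ab} and \eqref{hol}, and let $V_\eps$ be its mollification at scale $\eps$. Then $|V-V_\eps|\le L\eps^s$ and $|\nabla V_\eps|\le CL\eps^{s-1}$. The function $F=|x|^{2\al}e^u\le f/a$ satisfies ${\rm div}(xF)=F(\gamma+x\cdot\nabla u)$. Hence, with $A=B_{r_2}\setminus B_{r_1}$ and $\mathbf n$ its outer normal,
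$$
2\pi\big(P(r_2)-P(r_1)\big)=\int_A(V-V_\eps)F(\gamma+x\cdot\nabla u)-\int_AF\,x\cdot\nabla V_\eps+\int_{\partial A}V_\eps F\,x\cdot\mathbf n.
$$
Each term is bounded as claimed.
\end{proof}

We will repeatedly use the following bound, obtained by splitting the integral at $|x-y|=\eps$:
\begin{equation}\label{riesz}
\int\frac{|g(y)|}{|x-y|}\,dy\le2\pi\eps\|g\|_{L^\infty(B_\eps(x))}+\eps^{-1}\|g\|_{L^1}.
\end{equation}

\section{Sharp Harnack-type inequalities}\label{s4}

In this section we prove \eqref{mainB} and \eqref{main}. After enlarging $K$, we can fix $d\in(0,\frac14]$ such that $\overline B_d\subset K$ and ${\rm dist}(K,\partial\Omega)>d$. Let
$$
M=\max_Ku=u(x_0),\qquad I=\inf_\Omega u,
$$
and let $\rho,\dt$ be as in \eqref{scales}. We may assume that $I>-\infty$. Since $I\le M$, we may also assume that $M$ is large, so that $\dt<d^2$ and $\rho\le C$. By \eqref{green},
\begin{equation}\label{G}
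u(y)-I\ge\int_0^d\mu(y,r)\,\frac{dr}r,\qquad y\in K.
\end{equation}

\begin{proof}[The proof of \eqref{mainB}]
Let $\tau=1+\sigma^{-1/2}$. For $\dt\le r\le\sqrt\dt$, Lemma \ref{minmass} and \eqref{CL} give
$$
\mu(x_0,r)\ge2\tau\ell(r)-\frac C{|\log\dt|}-C(\dt/r)^c.
$$
Since $\mu(x_0,\cdot)$ is nondecreasing and $\ell$ is nonincreasing, this holds for all $r\in[\dt,d]$, with a larger $C$. By \eqref{G} and the inequality $\rho\ge e^{-M/\gamma}$,
\begin{align*}
M-I&\ge2\tau\Big(\log\frac1\dt+\min\{\al,0\}\log\frac1\rho\Big)-C\\
&=\tau(M+2\al^+\log\rho)-C\ \ge\ \frac{\tau M}{1+\al^+}-C.
\end{align*}
This is \eqref{mainB}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:H}(i)]
From \eqref{mm} and \eqref{G} we get $M-I\ge4\log(1/\dt)-C$, that is,
\begin{equation}\label{basic}
M+I\le C+4\al\log(1/\rho).
\end{equation}
This is the analogue of the estimates in \cite[Theorem 5.1]{BCW}. We introduce the critical lengths
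$$
\dt_*=e^{-M/(2+2\al_s)},\qquad \rho_*=d\,\dt_*^{1-s},
$$
and we will show that $\rho$ can be replaced by $\rho_*$ in \eqref{basic}:
\begin{equation}\label{goal}
M+I\le C+4\al\log(1/\rho_*).
\end{equation}
The right hand side equals $C+\frac{2\al_s}{1+\al_s}M$, so \eqref{goal} is \eqref{main}. Observe that
\begin{equation}\label{fbound}
\dt_*\le e^{-M/\gamma}\le\rho\qquad\text{and}\qquad f\le b\,\dt_*^{-2}\ \text{ in }B_{\rho_*}.
\end{equation}
For $r\ge2\rho$ we have $B_{r/2}(x_0)\subset B_r$. Hence Lemma \ref{minmass} provides $N_0=N_0(\al,a,b)\ge2$ such that
\begin{equation}\label{mge1}
m(r)\ge1\qquad\text{for }N_0\rho\le r\le d.
\end{equation}
Let $R$ be the largest radius in $(0,\rho_*]$ such that $m(R)\le2\gamma$. Then either $R=\rho_*$ or $m(R)=2\gamma$. We distinguish two cases, in terms of a constant $N\ge4$ fixed below.

\medskip
\noindent CASE (I): $R\le N\rho$.

If $R=\rho_*$, then \eqref{goal} follows from \eqref{basic}. Otherwise $\mu(x_0,r)\ge2\gamma=4+4\al$ for $r\ge(N+1)\rho$. Using this and \eqref{mm} in \eqref{G}, we find
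$$
M-I\ge4\log(1/\dt)+4\al\log(1/\rho)-C=2M-C,
$$
which implies \eqref{goal}.

\medskip
\noindent CASE (II): $R>N\rho$.

Let $I_R=\min_{\partial B_R}u$. We claim that
\begin{equation}\label{claim}
M+I_R+2\gamma\log R\le C.
\end{equation}
Write $u=H+\int_{B_R}G_R(\cdot,y)f(y)\,dy$, where $G_R$ is the Green function of $B_R$ and $H$ is harmonic. As in \cite{BC}, we exploit the mass bound $m(R)\le2\gamma$ and the positivity of $H-I_R$. Put $J=H(x_0)-I_R\ge0$. Since $|x_0|\le R/4$, the Harnack inequality gives $|\nabla H|\le CJ/R$ in $B_{R/2}$. Therefore
\begin{equation}\label{grad}
\nabla u(x)=-\frac1{2\pi}\int_{B_R}\frac{x-y}{|x-y|^2}f(y)\,dy+O\Big(\frac{1+J}R\Big),\qquad x\in B_{R/2}.
\end{equation}
By \eqref{riesz} and \eqref{fbound}, the integral is $O(1/\dt_*)$.

Let $\rho\le r\le R/2$. Then $\dt_*^s\le r\dt_*^{s-1}\le r/R$, so Lemma \ref{poho} with $r_1=0$ and $\eps=\dt_*$ yields
\begin{equation}\label{Pup}
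P(r)\le Crm'(r)+C(1+J)\frac rR.
\end{equation}
Next we insert \eqref{grad} in the definition of $P(r)$. On $B_r\times B_r$, the symmetric part of the kernel $x\cdot(x-y)/|x-y|^2$ equals $\frac12$. Thus
\begin{equation}\label{Plow}
P(r)\ge\tfrac12m(r)\big(2\gamma-m(r)\big)-E(r)-C(1+J)\frac rR,
\end{equation}
where
$$
E(r)=\iint_{|x|<r<|y|<R}\frac{|x|}{|y|-|x|}f(x)f(y)\,dx\,dy.
$$
Since $|x|\log(|y|/|x|)\le|y|-|x|$, Fubini's theorem gives
$$
\int_0^RE(r)\,\frac{dr}r\le\Big(\int_{B_R}f\Big)^2\le C.
$$

Let $\eta\in(0,\frac14]$ and $N=N_0/\eta$. Combining \eqref{mge1}, \eqref{Pup} and \eqref{Plow}, we obtain
$$
\int_{N_0\rho}^{\eta R}\big(2\gamma-m(r)\big)\frac{dr}r\le C+C_1\eta J,
$$
with $C_1$ independent of $\eta$. We now fix $\eta=\min\{\frac14,1/C_1\}$, which also fixes $N$.

Since $B_{R/2}(x_0)\subset B_R$, we have $G_R(x_0,y)\ge\frac1{2\pi}\log^+\frac R{2|x_0-y|}$. Also $\mu(x_0,2r)\ge m(r)$ for $r\ge\rho$. Using \eqref{mm} we deduce that
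\begin{align*}
M-I_R-J&\ge\int_0^{R/2}\mu(x_0,r)\frac{dr}r\ \ge\ \int_\dt^\rho\mu(x_0,r)\frac{dr}r+\int_{N_0\rho}^{\eta R}m(r)\frac{dr}r\\
&\ge4\log\frac\rho\dt+2\gamma\log\frac R\rho-C-J.
\end{align*}
The term $J$ cancels and $4\log(\rho/\dt)=2M+2\gamma\log\rho$. This proves \eqref{claim}.

Finally we apply \eqref{G} at a point $y\in\partial B_R$ where $u(y)=I_R$. If $R<\rho_*$, then $\mu(y,r)\ge2\gamma$ for $r\ge2R$. Hence $I\le I_R+2\gamma\log R+C$, and \eqref{claim} gives $M+I\le C$. If $R=\rho_*$, we use $\mu(y,r)\ge\mu(x_0,r/2)$ for $r\ge4R$ together with \eqref{mm}. This gives $I\le I_R+4\log R+C$, and \eqref{goal} follows from \eqref{claim} because $2\gamma-4=4\al$.
\end{proof}

\section{``Fast'' and ``slow'' blow up: mass quantization}\label{s5}

In this section $\al>0$. On the cylinder $\R\times S^1$ we set
$$
w(t,\phi)=u(e^{t+i\phi})+\gamma t,\qquad \bar w(t)=\frac1{2\pi}\int_0^{2\pi}w\,d\phi,\qquad p(t)=\bar w'(t)=\gamma-m(e^t).
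$$
Then $-\Delta w=Ve^w$, and the slope $p$ decreases from the value $p(-\infty)=\gamma$. We need three lemmas, which are proved in the Appendix.

\begin{lemma}\label{cyl}
Let $-\Delta W=c_0e^W$ on $\R\times S^1$, with $c_0>0$ and $\int e^W<\infty$. Then $\bar W'(-\infty)=-\bar W'(+\infty)>0$.
\end{lemma}

\begin{lemma}\label{neck}
Assume \eqref{ab}, and let $w\le-N\le0$ for $t_1-1\le t\le t_2+1$. Then, with $c$ and $C$ depending only on $b$,
$$
\max_\phi w(t,\phi)\le c\,\bar w(t)+C\quad\text{on }[t_1,t_2],\qquad p(t_1)-p(t_2)\le Ce^{-cN/2}.
$$
\end{lemma}

\begin{lemma}\label{holo}
Let $u$ satisfy \eqref{eq}, \eqref{ab}, \eqref{hol} in $B_1$, and let $\Sigma=\{\gamma,-\gamma\}+4\Z$. For every $t<0$,
$$
{\rm dist}(p(t),\Sigma)\le C(a,b,L)\Big(e^{st}m(e^t)+\max_\phi e^{w(t,\phi)/2}\Big).
$$
\end{lemma}

\begin{proposition}\label{nec}
Under the assumptions of Theorem \ref{thm:Q} we have $\beta\in\mathcal M_{\al,s}$.
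\end{proposition}

\begin{proof}
In all cases we may assume that $V_n$ converges uniformly. Lemma \ref{minmass}, applied at a maximum point of $u_n$, shows that $\beta>0$.

\medskip
\noindent{\em Step 1: the scales.} A {\em scale} is a sequence $t_n\to-\infty$ along which $\max_\phi w_n(t_n,\phi)$ is bounded below. We apply Theorem \ref{BMLS} to $u_n(e^{t_n}z)+\gamma t_n$ on annuli exhausting $\R^2\setminus\{0\}$. Along a subsequence, the scale is of one of two types.
\begin{itemize}
\item {\em Fast}: alternative (c) holds. Across the scale, the limiting slope drops by an element of $4\N$.
\item {\em Slow}: $w_n(t_n+\cdot,\cdot)$ converges in $C^1_{\rm loc}$ to a function $W$ as in Lemma \ref{cyl}. Across the scale, the limiting slope passes from a positive value to its opposite.
\end{itemize}
Consider a family of scales whose mutual distances diverge. The number of fast ones is bounded, by \eqref{blow}. At most one is slow, because $p_n$ is decreasing. So, after finitely many extractions, we have a maximal family $t_n^1<\dots<t_n^{j_0}$.

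By maximality, for every $N$ there is $T$ such that, for $n$ large,
\begin{equation}\label{maxl}
w_n(t,\cdot)\le-N\qquad\text{if }t\le-T\text{ and }|t-t_n^j|\ge T\text{ for all }j.
\end{equation}
By Lemma \ref{neck}, the limiting slope does not change between two scales, before the first one, or after the last one. Hence $\beta/2\pi$ is the sum of the drops at the scales. If no scale is slow, then $\beta\in8\pi\N$.

Otherwise, let $8\pi k$ and $8\pi l$ be the masses carried by the fast scales before and after the slow one, where $k,l\ge0$ are integers. The slope entering the slow scale is $2\kappa$, with $\kappa=1+\al-2k>0$. Thus
\begin{equation}\label{beta}
\beta=8\pi(k+\kappa+l)=8\pi(1+\al-k+l)\ge4\pi(\al+1+\kappa).
\end{equation}
This proves the proposition if $k=0$ or $s=0$. From now on let $k\ge1$ and $s>0$. By \eqref{beta} it suffices to show that
\begin{equation}\label{kappa}
(1-s)\kappa>s.
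\end{equation}
For $s=1$ this means that the case $k\ge1$ does not occur.

\medskip
\noindent{\em Step 2: the last fast scale before the slow one.} Let $t_n$ be the slow scale and $\tau_n$ the preceding one. Put $r_n=e^{t_n}$ and $\rho_n=e^{\tau_n}$. Let $p_->2\kappa$ be the slope entering $\tau_n$. We have
\begin{equation}\label{grad2}
\nabla u_n(x)=-\frac1{2\pi}\int_{B_{r_n}}\frac{x-y}{|x-y|^2}f_n(y)\,dy+O(1/r_n),\qquad x\in B_{r_n}.
\end{equation}
Indeed, the remainder is harmonic in $B_{r_n}$. On $\partial B_{r_n}$, both $\nabla u_n$ and the integral are $O(1/r_n)$, by the convergence at the slow scale and \eqref{riesz}.

In the variable $z=x/\rho_n$, the measures $f_n\,dx$ converge to $2\pi(\gamma-p_-)\dt_0+8\pi\sum_in_i\dt_{z_i}$. Their densities tend to zero locally uniformly away from the atoms. Since $\rho_n/r_n\to0$, \eqref{grad2} implies that, locally uniformly away from the $z_i$,
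\begin{equation}\label{conv}
\nabla w_n(\tau_n+\cdot,\cdot)\to\nabla W_0,\qquad W_0=p_-t-4\sum_in_i\log|e^{t+i\phi}-z_i|.
\end{equation}
The quantity $\mathcal E(t)=\frac1{4\pi}\int_0^{2\pi}\big((\partial_tW_0)^2-(\partial_\phi W_0)^2\big)d\phi$ tends to $p_-^2/2$ at $-\infty$ and to $(2\kappa)^2/2$ at $+\infty$. We fix $T$ so large that $\mathcal E(-T)>\mathcal E(T)$ and $|\log|z_i||<T-1$ for all $i$.

Let $\eps_n^{-2}$ be the maximum of $e^{w_n}$ on $\{|t-\tau_n|\le T+1\}$, and let $x_n\in B_1$ be a point where it is attained. Then $\eps_n\to0$, and we may assume that $x_n/\rho_n$ tends to one of the $z_i$.

\medskip
\noindent{\em Step 3: the Pohozaev identity.} Multiplying the equation for $w_n$ by $\partial_tw_n$ and using \eqref{conv}, we get
$$
P_n(e^T\rho_n)-P_n(e^{-T}\rho_n)=\frac1{2\pi}\iint_{|t-\tau_n|<T}V_ne^{w_n}\partial_tw_n\to\mathcal E(-T)-\mathcal E(T)>0.
$$
On this annulus $|x||\nabla u_n|\le C/\eps_n$, by \eqref{grad2} and \eqref{riesz}. We apply Lemma \ref{poho} with $\eps=\eps_n\rho_n$. The boundary terms tend to zero, so $c\le(\eps_n\rho_n)^s/\eps_n$. In other words,
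\begin{equation}\label{deep}
(1-s)\log\eps_n\le s\tau_n+C.
\end{equation}

\medskip
\noindent{\em Step 4: a lower bound for $\eps_n$.} At the point $x_n$, the length $\dt$ in \eqref{scales} equals $\eps_n|x_n|$. Fix a small $\eta>0$. By \eqref{green} and \eqref{mm}, the mean of $w_n$ over $\partial B_{\eta\rho_n}(x_n)$ is at most $-2\log\eps_n+4\log\eps_n+C$. The gradient bound contained in \eqref{conv} then gives
\begin{equation}\label{height}
\bar w_n(\tau_n+T)\le2\log\eps_n+C.
\end{equation}

Consider the interval $S_n=[\tau_n+T,t_n-T]$, and note that $2\kappa$ belongs to the discrete set $\Sigma$. If $T$ was chosen large enough, then for $n$ large and $t\in S_n$ we have $p_n(t)\ge\kappa$, and $2\kappa$ is the point of $\Sigma$ nearest to $p_n(t)$. By \eqref{maxl} we may also assume that $w_n\le0$ within distance $1$ of $S_n$. It follows that $\bar w_n(t)\le-\kappa(t_n-T-t)$ on $S_n$. Lemmas \ref{neck} and \ref{holo} now give
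$$
|p_n(t)-2\kappa|\le Ce^{st}+Ce^{-c(t_n-t)},\qquad t\in S_n.
$$
We integrate this over $S_n$. Since $\bar w_n(t_n-T)$ is bounded, \eqref{height} yields
$$
\log\eps_n\ge-\kappa(t_n-\tau_n)-C.
$$
Together with \eqref{deep}, this shows that
$$
\big((1-s)\kappa-s\big)(t_n-\tau_n)\ge-st_n-C\to+\infty,
$$
and \eqref{kappa} follows.
\end{proof}

\section{Examples and the end of the proofs}\label{s6}

As in the examples of \cite{BM}, we first choose the right hand side and then read off the potential. Suppose that $-\Delta\hat u=|x|^{2\al}\widehat Ve^{\hat u}-g$ in $B_1$, and let $\psi(x)=-\frac1{2\pi}\int_{B_1}\log|x-y|\,g(y)\,dy$. Then
$$
u=\hat u+\psi\quad\text{solves \eqref{eq} with}\quad V=\widehat Ve^{-\psi}.
$$
For $s\in(0,1)$, the Calder\'on--Zygmund and Sobolev inequalities give
\begin{equation}\label{psi}
\|\psi\|_{C^{0,s}(\overline B_1)}\le C\|g\|_{L^q(B_1)},\qquad q=\frac2{2-s}.
\end{equation}
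We can also multiply $V$ by any constant $c_0>0$, by subtracting $\log c_0$ from $u$.

\subsection{One bubble away from the origin}
For $\xi\in(0,1]$ we use the radial profile which is extremal for $\al=0$ (see \cite{S}, \cite{CL}):
$$
U(y)=\log\frac8{(1+|y|^2)^2}\quad(|y|\le1),\qquad U(y)=\log\frac{8|y|^{2\xi-2}}{(1+|y|^{2\xi})^2}\quad(|y|\ge1).
$$
It is of class $C^1$ and solves $-\Delta U=V_0e^U$, where $V_0=1$ in $B_1$ and $V_0=\xi^2$ outside. For $0<\dt\le\rho\le\frac14$ let $x_0=(\rho,0)$, $r=|x-x_0|$ and
$$
\hat u(x)=U\Big(\frac{x-x_0}\dt\Big)-2\log\dt-2\al\log\rho,\qquad \widehat V(x)=V_0\Big(\frac{x-x_0}\dt\Big).
$$
Then $g=(|x|^{2\al}-\rho^{2\al})\widehat Ve^{\hat u}$, so that
\begin{equation}\label{g}
|g|\le\frac{C\dt^{2\xi}}{(\dt+r)^{2+2\xi}}\cdot\begin{cases}r/\rho,&r\le\rho,\\ (r/\rho)^{2\al},&r\ge\rho.\end{cases}
\end{equation}
Moreover, uniformly in $\dt$ and $\rho$,
\begin{equation}\label{si}
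\sup_{B_{1/2}}\hat u=-2\log\dt-2\al\log\rho+O(1),\qquad \inf_{B_1}\hat u=2\xi\log\dt-2\al\log\rho+O(1).
\end{equation}

\begin{proof}[The proof of Theorem \ref{thm:H}(ii)]
Assume first that $\al_s\le1$. Take $\xi=1$ and $\rho=N\dt^{1-s}$, with $N\ge1$ fixed and $\dt\to0$. By \eqref{g}, the $L^q$ norm of $g$ on $\{r\le\rho\}$ is at most $C\dt^{1-s}/\rho=C/N$. For $r\ge\rho$ we use $\al\le\frac1{1-s}$ to get
$$
|g|\le C\dt^2r^{-4}(r/\rho)^{\frac2{1-s}}\le CN^{-1}r^{\frac{2s}{1-s}-2}.
$$
The last power of $r$ belongs to $L^q(\{r\le2\})$, because $\frac{2s}{1-s}>s$. Hence $\|\psi\|_{C^{0,s}}\le C/N$, and for $N$ large the potential $\frac{a+b}2e^{-\psi}$ satisfies \eqref{ab} and \eqref{hol}. By \eqref{si},
$$
\sup_{B_{1/2}}u=2(1+\al_s)\log\frac1\dt+O(1),\qquad \inf_{B_1}u=-2(1-\al_s)\log\frac1\dt+O(1).
$$
The total mass is at most $8\pi+\|g\|_{L^1}$, and $u$ is bounded above away from the origin. So we obtain the required blow up sequence. If $\al_s>1$, we use the sequence just constructed for the exponent $1-1/\al>s$.
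\end{proof}

\begin{proof}[The proof of Corollary \ref{cor}]
(i) If $\al_s\ge1$, the sequence in Theorem \ref{thm:H}(ii) does not concentrate. If $\al_s<1$, then \eqref{main} in $B_{1/2}$ and the minimum principle give $\min_{\partial B_{1/2}}u_n\to-\infty$. Away from the origin $u_n$ is bounded above and $\Delta u_n$ is bounded, so the Harnack inequality implies concentration.

(ii) Take $\xi=1$, fix $\rho$ and let $\dt\to0$. By \eqref{g}, $\|g\|_{L^1}\le C_\rho\dt$ and $\|g\|_{L^\infty}\le C_\rho/\dt$. Thus $\|\psi\|_\infty\to0$, while $\|\nabla\psi\|_\infty\le C_\rho$ by \eqref{riesz}. For $\dt$ small, $V=\frac{a+b}2e^{-\psi}$ satisfies \eqref{ab} and
$$
|V(x)-V(y)|\le\min\{C_\rho|x-y|,o(1)\}\le\omega(|x-y|).
$$
By \eqref{si}, $\sup_{B_{1/2}}u+\inf_{B_1}u=4\al\log(1/\rho)+O(1)$, and $\rho$ can be arbitrarily small.
\end{proof}

\begin{proof}[The end of the proof of Theorem \ref{thm:B}]
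Take $\sqrt{a/b}<\xi<1$ and $0<\theta<\min\{\al,\xi\}$. Put $\rho=\dt^{\theta/\al}$ and let $\dt\to0$. By \eqref{g},
$$
\|g\|_{L^1}\le C|\log\dt|\big((\dt/\rho)^\xi+\dt^{2(\xi-\theta)}\big)\le C\dt^c,\qquad \|g\|_{L^\infty}\le C\dt^{-2-2\theta}.
$$
Hence $\|g\|_{L^q}\to0$ for $q>1$ close to $1$, and $\|\psi\|_\infty\to0$. If $a\xi^{-2}<c_0<b$, the potential $c_0\widehat Ve^{-\psi}$ satisfies \eqref{ab} for $\dt$ small. By \eqref{si}, inequality \eqref{supinf} with $K=\overline B_{1/2}$ and $\Omega=B_1$ requires
$$
c_*\le\frac{\xi-\theta}{1+\theta}.
$$
We conclude by letting $\xi\downarrow\sqrt{a/b}$ and $\theta\uparrow\min\{\al,\sqrt{a/b}\}$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:Q}}
By Proposition \ref{nec}, it remains to realize every element of $\mathcal M_{\al,s}$. We use complex notation.

\medskip
\noindent{\em The values in $8\pi\N\cup8\pi(\al+\N)$.} These occur with $V\equiv1$, as in \cite{Ch} for $\al=0$. The radial solutions give $8\pi(1+\al)$. Let $l\in\N$, and let either $\chi=\al$, or $\chi=-2-\al$ with $\al\notin\N$. The function
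$$
F'(z)=\frac{z^\chi\exp\big(\frac{l-1-\chi}l\,z^l\big)}{(z^l-1)^2}
$$
has zero residue at the $l$-th roots of unity. Termwise integration near $0$ and analytic continuation give a primitive $F$ such that $z^{-1-\chi}F$ is meromorphic in $\mathbb C$, and is finite and nonzero at $0$. By the Liouville formula,
$$
U_\lambda=\log\frac{8\lambda^2|F'|^2}{|z|^{2\al}(1+\lambda^2|F|^2)^2}
$$
is continuous and solves $-\Delta U_\lambda=|z|^{2\al}e^{U_\lambda}$ in $\mathbb C$.

As $\lambda\to0$, $U_\lambda\to-\infty$ locally uniformly where $F$ is finite. The mass $8\pi$ concentrates at each of the $l$ simple poles. If $\chi=-2-\al$, the mass $8\pi(1+\al)$ also concentrates at $0$. Thus, if $\lambda_n\to0$ fast enough, $u_n(x)=U_{\lambda_n}(nx)+\gamma\log n$ is a blow up sequence of mass $8\pi l$ or $8\pi(1+\al+l)$, respectively. For $\al\in\N$ the first family already gives all the values.

\medskip
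\noindent{\em The remaining values.} These are the numbers $8\pi(1+\al-k)$ with $k\in\N$ and $(1-s)\kappa>s$, where $\kappa=1+\al-2k$. The condition is open in $s$, so we may assume $s\in(0,1)$. We place $k$ fast bubbles on a regular polygon, inside a slow one.

Fix $\lambda\ge1$, put $\eps=\lambda\rho^\kappa$ and let $\rho\to0$. With $z=x/\rho$, define
$$
Q=k^{-2}\eps^2+|z^k-1|^2,\qquad S=1+\kappa^{-2}\eps^2|z|^{2\kappa},\qquad \hat u(x)=\log\frac{8\eps^2}{Q^2S^2}-\gamma\log\rho,
$$
and $\widehat V=1$. A direct computation gives $g(x)=\rho^{-2}\tilde g(z)$, where
$$
\tilde g=8\eps^2\Big(\frac{|z|^{2\al}}{Q^2S^2}-\frac{|z|^{2k-2}}{Q^2}-\frac{|z|^{2\kappa-2}}{S^2}\Big).
$$

For $|z|\le2$ we have $\big||z|^{2\al}S^{-2}-|z|^{2k-2}\big|\le CQ^{1/2}$, whence
$$
|\tilde g|\le C\eps^2\big(Q^{-3/2}+|z|^{2\kappa-2}\big).
$$
Since $2\kappa>s$, it follows that $\|\tilde g\|_{L^q(B_2)}\le C\eps^{1-s}$.

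For $|z|\ge2$ we have $|z|^{2\al}Q^{-2}=|z|^{2\kappa-2}(1+O(1/|z|))$. Choose $s<s'<\min\{1,2\kappa\}$. Then $\eps^2|z|^{2\kappa}S^{-2}\le C(\eps|z|^\kappa)^{s'/\kappa}$, whence
$$
|\tilde g|\le C\eps^2|z|^{-4}+C\eps^{s'/\kappa}|z|^{s'-3}.
$$
Altogether,
$$
\|g\|_{L^q(B_1)}\le\rho^{-s}\|\tilde g\|_{L^q(\R^2)}\le C_\lambda\big(\rho^{(1-s)\kappa-s}+\rho^{s'-s}\big)\to0.
$$

By \eqref{psi}, $V\to1$ in $C^{0,s}(\overline B_1)$. Moreover
$$
f=-\Delta\hat u+g\rightharpoonup8\pi k\,\dt_0+\frac{8\lambda^2|x|^{2\kappa-2}}{(1+\kappa^{-2}\lambda^2|x|^{2\kappa})^2},
$$
with uniform convergence away from $0$. As $\lambda\to+\infty$, the last density converges weakly to $8\pi\kappa\,\dt_0$, and uniformly to zero away from $0$. Taking $\lambda_n=n$ and $\rho_n$ small enough, we obtain a blow up sequence of mass $8\pi(k+\kappa)=8\pi(1+\al-k)$. \qed

\section{Appendix}

\subsection{The proof of Lemma \ref{cyl}}
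The lemma expresses the known fact that a spherical metric with two conical points on the sphere has equal angles (\cite{Tr}). We give a short proof.

Since $e^W$ is integrable, Lemma \ref{minmass} with $\al=0$ shows that $W$ is bounded above. Let $\Gamma=-\frac1{4\pi}\log(\cosh t-\cos\phi)$ be the fundamental solution on the cylinder, and set
$$
\Psi(z)=c_0\int\big(\Gamma(z-y)-\Gamma(y)\big)e^{W(y)}dy.
$$
The gradient of $\Psi$ is bounded and converges, uniformly in $\phi$, to $(\mp\frac{c_0}{4\pi}\int e^W,0)$ as $t\to\pm\infty$. The harmonic function $W-\Psi$ is bounded above by $C(1+|t|)$, so it is an affine function of $t$. Hence $\nabla W\to(\bar W'(\pm\infty),0)$.

By the equation, $\int_0^{2\pi}\big((\partial_tW)^2-(\partial_\phi W)^2+2c_0e^W\big)d\phi$ does not depend on $t$. Thus $\bar W'(-\infty)^2=\bar W'(+\infty)^2$. The conclusion follows because $\bar W'$ is strictly decreasing. \qed

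\subsection{The proof of Lemma \ref{neck}}
The function $-w$ is nonnegative and $|\Delta w|\le b$. The Harnack inequality gives $-\bar w\le C(1-\max_\phi w)$ on $[t_1,t_2]$, which is the first estimate. It implies that $-p'\le Ce^{c\bar w}$.

Let $\eta=e^{-cN/2}$. On each of the two intervals where $p\ge\eta$ or $p\le-\eta$, the function $\bar w$ is monotone, and
$$
\int e^{c\bar w}dt\le\frac1\eta\int e^{c\bar w}|\bar w'|\,dt\le\frac{e^{-cN}}{c\eta}.
$$
On the remaining interval $p$ drops by at most $2\eta$. Adding the three contributions gives the second estimate. \qed

\subsection{The proof of Lemma \ref{holo}}
We use a holonomy argument, a tool employed for the Toda system in \cite{JLW}. Let $\mathbf i,\mathbf j,\mathbf k$ be the quaternion units, let $\lambda=\sqrt{V(0)/8}$, and set
$$
X=-\tfrac14\partial_\phi w\,\mathbf k+\lambda e^{w/2}\,\mathbf i,\qquad Y=\tfrac14\partial_tw\,\mathbf k+\lambda e^{w/2}\,\mathbf j.
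$$
By the equation for $w$,
$$
\mathcal F:=\partial_tY-\partial_\phi X+XY-YX=\tfrac14\big(V(0)-V\big)e^w\,\mathbf k.
$$
Let $g(t,\phi)$, $0\le\phi\le2\pi$, take values in the unit quaternions and solve $\partial_\phi g=gY$, with $\partial_tg=gX$ on $\{\phi=0\}$. The function $\mathcal B=(\partial_tg)g^{-1}-gXg^{-1}$ vanishes for $\phi=0$ and satisfies $\partial_\phi\mathcal B=g\mathcal Fg^{-1}$. Moreover $h(t)=g(t,2\pi)g(t,0)^{-1}$ solves $h'=\mathcal B(t,2\pi)h$. Therefore
\begin{equation}\label{hvar}
\int_{-\infty}^t|h'|\le\int_{-\infty}^t\int_0^{2\pi}|\mathcal F|\le Ce^{st}m(e^t).
\end{equation}

The quaternion $h(t)$ is conjugate to $q(2\pi)$, where $q'=qY(t,\cdot)$ and $q(0)=1$. Let $q_0$ solve the same problem with $Y$ replaced by $\frac14\partial_tw\,\mathbf k$. Then
$$
q_0(2\pi)=\exp\big(\tfrac\pi2p(t)\,\mathbf k\big),\qquad |(qq_0^{-1})'|=\lambda e^{w/2}.
$$
Let $\Theta$ denote the geodesic distance from $1$ on the sphere of unit quaternions. It is Lipschitz and invariant under conjugation, so
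$$
\big|\Theta(h(t))-\tfrac\pi2\,{\rm dist}(p(t),4\Z)\big|\le C\max_\phi e^{w(t,\phi)/2}.
$$
As $t\to-\infty$ we have $p\to\gamma$ and $w\to-\infty$. Together with \eqref{hvar}, this gives the stated bound for $|{\rm dist}(p(t),4\Z)-{\rm dist}(\gamma,4\Z)|$, which equals ${\rm dist}(p(t),\Sigma)$. \qed

\end{document}
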